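\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{The second term in the minimum size of oriented graphs of weak diameter two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n)$ be the minimum size of an oriented graph of order $n$ in which any two
vertices are joined by a directed path of length at most two, in one direction or
the other. We prove that $f(n)=n\log_2n-\Theta(n)$, and that the coefficient of the
linear term is, up to $o(1)$, a continuous periodic function of $\log_2n$. We also
obtain the corresponding results for colored mixed graphs.
\end{abstract}

\section{Introduction}

Extremal problems on diameter ask how few edges are needed to keep all vertices of
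a graph close to each other. For undirected graphs of diameter two the minimum is
attained by a star, and the problem becomes difficult only when further conditions,
such as a bound on the degrees, are imposed \cite{ERS}. For oriented graphs no
further condition is needed, since a vertex links its in-neighbors to its
out-neighbors but does not link two neighbors of the same kind. This paper is
concerned with the oriented problem.

All graphs are finite and simple. We write \emph{order} for the number of vertices
and \emph{size} for the number of edges or arcs. An oriented graph has \emph{weak
diameter at most two} if for any distinct vertices $u,v$ it contains a directed path
of length at most two from $u$ to $v$ or from $v$ to $u$. Let $f(n)$ be the minimum
size of such an oriented graph of order $n$. Equivalently, $f(n)$ is the minimum
size of a graph of order $n$ whose oriented chromatic number is $n$; see \cite{KLSS}.

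The problem of determining $f(n)$ goes back to Erd\H{o}s, R\'enyi and S\'os
\cite{ERS} in 1966. Katona and Szemer\'edi \cite{KS} proved
$$\frac n2\log_2\frac n2\le f(n)\le n\lceil\log_2n\rceil .$$
The factor two between these bounds was removed thirty years later. F\"uredi, Horak,
Pareek and Zhu \cite{FHPZ} showed
$$(1-o(1))\,n\log_2n\le f(n)\le n\log_2n-\frac32\,n\qquad(n\ge9),$$
and, independently, Kostochka, {\L}uczak, Simonyi and Sopena \cite{KLSS} proved
\begin{equation}\label{old}
f(n)\ge n\log_2n-O(n\log\log n).
\end{equation}
More recently, Das, Dey, Pavan and Sen \cite{DDPS} showed that $f$ is strictly
increasing, improved the upper bound and conjectured that their bound is exact. As
far as we know, (\ref{old}) is still the best lower bound, so that even the order of
magnitude of $n\log_2n-f(n)$ has been open.

The problem has a natural extension to the colored mixed graphs of Ne\v{s}et\v{r}il
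and Raspaud \cite{NR}. Given nonnegative integers $a$ and $b$, an
\emph{$(a,b)$-graph} is a graph in which every edge either is oriented and has one
of $a$ arc colors, or is not oriented and has one of $b$ edge colors. Put
$$p=2a+b.$$
Seen from a vertex $w$, an edge $wu$ has one of $p$ possible \emph{types}, which we
denote by $\tau_w(u)\in\{1,2,\ldots,p\}$. We say $w$ \emph{separates} $u$ and $v$ if
both are neighbors of $w$ and $\tau_w(u)\ne\tau_w(v)$. An $(a,b)$-graph is an
\emph{$(a,b)$-clique} if any two distinct nonadjacent vertices are separated by some
vertex; see \cite{BDS}. Let $f_{a,b}(n)$ be the minimum size of an $(a,b)$-clique of
order $n$.

\begin{problem}\label{pro}
Given $a$ and $b$, determine the asymptotic behavior of $f_{a,b}(n)$ beyond its
leading term.
\end{problem}

When $p=1$, only complete graphs are $(a,b)$-cliques. When $(a,b)=(1,0)$, a vertex
separates $u$ and $v$ exactly if it is the middle vertex of a directed path of
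length two between them, so $f_{1,0}=f$.

Throughout the paper $p\ge2$. We will show that $f_{a,b}(n)=n\log_pn+O(n)$ and
describe the form of the linear term. Section 2 states the main result, Theorem
\ref{main}. Section 3 contains the lower bounds, including a sharper one for large
$p$. Section 4 completes the proof of Theorem \ref{main}, and Section 5 discusses
what remains open.

\section{Main result}

We begin with a construction and some notation. Consider a rooted tree in which the
children of each vertex carry distinct labels from $\{1,2,\ldots,p\}$. Join every
vertex $w$ to each of its proper descendants $u$, and let $\tau_w(u)$ be the label
of the child of $w$ on the path to $u$. Two nonadjacent vertices are separated by
their lowest common ancestor. Hence we obtain an $(a,b)$-clique, whose size is the
sum of the depths of the vertices of the tree.

Let $N_j=1+p+\cdots+p^j$. For a tree of order $n$ that is filled level by level,
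the sum of the depths is
\begin{equation}\label{T}
T_p(n)=jn-\sum_{i=0}^{j-1}(j-i)p^i,\qquad\text{where }j\ge1\text{ and }N_{j-1}\le n\le N_j .
\end{equation}
Since $p^{j-1}\le n$, we have
\begin{equation}\label{Tup}
T_p(n)\le jn-p^{j-1}<n\log_pn+n .
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
Let $a,b$ be nonnegative integers with $p=2a+b\ge2$. Then for all $n\ge1$,
\begin{equation}\label{bounds}
n\log_pn-\frac{10\,n}{\log_2p}\le f_{a,b}(n)\le T_p(n).
\end{equation}
Moreover, there is a continuous function $P=P_{a,b}:\mathbb R\to\mathbb R$ of period
$1$ such that
\begin{equation}\label{asym}
f_{a,b}(n)=n\log_pn-nP(\log_pn)+o(n)\qquad\text{as }n\to\infty .
\end{equation}
For oriented graphs, $1.99<P\le10$ and $\max P-\min P<0.087$.
\end{theorem}

In particular,
$$n\log_2n-10\,n\le f(n)\le n\log_2n-1.99\,n$$
for all sufficiently large $n$. We will also show that the upper bound in
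(\ref{bounds}) is within $8n/p^{1/3}$ of the truth when $p\ge1000$.

From now on, degrees, distances and components are those of the underlying
undirected graph. We denote by $G[L]$ the subgraph of $G$ induced by a vertex set
$L$, by $e(L)$ its size, and we write $\ln^+y=\max\{\ln y,0\}$.

\section{Lower bounds for $f_{a,b}(n)$}

Our starting point is the counting argument of Hansel \cite{H} and of Katona and
Szemer\'edi \cite{KS}. Applied directly, it counts every edge from both ends and
loses a factor two. The idea of avoiding this by treating vertices of small degree
separately is due to \cite{FHPZ,KLSS}. We will measure degrees along a sequence of
vertex deletions, and average over the threshold between small and large degrees.

In this section $G$ is an $(a,b)$-clique of order $n$ and size $m$ with vertex set
$V$. Order the vertices as $v_1,v_2,\ldots,v_n$ so that $v_i$ has maximum degree in
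$G_i=G-\{v_1,\ldots,v_{i-1}\}$, and put
$$x(v_i)=1+\deg_{G_i}(v_i).$$
Then $x(v_1)\ge x(v_2)\ge\cdots\ge x(v_n)=1$. For a real number $t\ge1$, let
$$L_t=\{u\in V: x(u)\le t\}.$$
This is a final segment of the ordering. Hence $G[L_t]$ has maximum degree at most
$t-1$, and
$$e(L_t)=\sum_{u\in L_t}(x(u)-1).$$
For $u\in V$, denote by $d_t(u)$ the number of neighbors of $u$ that precede $u$ and
lie outside $L_t$. An edge is not in $G[L_t]$ if and only if its earlier end lies
outside $L_t$. Counting each such edge at its later end, we get
\begin{equation}\label{count}
m=\sum_{u\in V}d_t(u)+e(L_t).
\end{equation}

Both lower bounds rest on the next two lemmas.

\begin{lemma}\label{kraft}
Let $t\ge1$ be a real number.
\begin{itemize}
\item[(i)] If $R\subseteq L_t$ contains at most one vertex from each component of
$G[L_t]$, then $\sum_{u\in R}p^{-d_t(u)}\le1$.
\item[(ii)] We have
\begin{equation}\label{K}
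\sum_{u\in V}p^{-d_t(u)}\left(\frac{t}{\max\{x(u),t\}}\right)^4\le2t^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For each $w\notin L_t$ choose $\xi(w)\in\{1,2,\ldots,p\}$ uniformly and
independently at random. We say $u$ \emph{survives} if $\tau_w(u)=\xi(w)$ for every
neighbor $w\notin L_t$ of $u$ that precedes $u$. Then $u$ survives with probability
$p^{-d_t(u)}$.

First we claim that for every real $z\ge t$, any two survivors in $L_z$ are at
distance at most two in $G[L_z]$. Let $u,v\in L_z$ be distinct nonadjacent survivors
and let $w$ separate them. If $w\notin L_z$, then $w\notin L_t$ and $w$ precedes
both $u$ and $v$. It follows that $\tau_w(u)=\xi(w)=\tau_w(v)$, a contradiction.
Hence $w\in L_z$ and the claim holds.

\emph{(i)} By the claim with $z=t$, at most one vertex of $R$ survives. Taking
expectations we get (i).

\emph{(ii)} Let $z\ge t$ and let $\Delta\le z-1$ be the maximum degree of $G[L_z]$.
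By the claim, the number of survivors in $L_z$ is at most
$$1+\Delta+\Delta(\Delta-1)\le z^2 .$$
List the survivors as $u_1,u_2,\ldots,u_r$ with $x(u_1)\le\cdots\le x(u_r)$, and put
$z_i=\max\{x(u_i),t\}$. Since $L_{z_i}$ contains $u_1,\ldots,u_i$, we have
$z_i^2\ge\max\{i,t^2\}$. Therefore,
$$\sum_{i=1}^r\frac{t^4}{z_i^4}\le\sum_{i=1}^{\infty}\frac{t^4}{\max\{i,t^2\}^2}
\le\int_0^\infty\frac{t^4\,dy}{\max\{y,t^2\}^2}=2t^2 .$$
Taking expectations we get (\ref{K}).
\end{proof}

\begin{lemma}\label{average}
For all real numbers $t\ge1$ and $c\ge1$,
\begin{equation}\label{C}
m\ge n\log_pn+\sum_{u\in L_t}(x(u)-1)
-\frac1{\ln p}\sum_{u\in V}\left(\ln2+2\ln t+4\ln^+\frac{x(u)}t\right)
\end{equation}
and
\begin{equation}\label{D}
m\ge n\log_pn+\sum_{u\in V}\gamma_c(x(u))
-\frac1{\ln p}\sum_{u\in V}\left(\ln2+2\ln c+4+4\ln^+\frac{x(u)}c\right),
\end{equation}
where
$$\gamma_c(x)=\begin{cases}x-1,&\text{if }1\le x\le c,\\
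c-1+c\ln(x/c),&\text{if }x>c.\end{cases}$$
\end{lemma}

\begin{proof}
By the inequality of arithmetic and geometric means, the geometric mean of the $n$
terms on the left side of (\ref{K}) is at most $2t^2/n$. Taking logarithms, we have
$$(\ln p)\sum_{u\in V}d_t(u)+4\sum_{u\in V}\ln^+\frac{x(u)}t\ge n(\ln n-\ln2-2\ln t).$$
Combining this with (\ref{count}) we get (\ref{C}).

Next let $S$ be a random variable with density $se^{-s}$ on $[0,\infty)$. Then
$\mathbb ES=2$ and $\Pr(S\ge s)=(1+s)e^{-s}$ for $s\ge0$. Put $t=ce^S$. We have
$\mathbb E\ln t=\ln c+2$, and $\ln^+(x/t)\le\ln^+(x/c)$ because $t\ge c$. If
$1\le x\le c$, then $(x-1)\Pr(t\ge x)=x-1=\gamma_c(x)$. If $x=ce^s$ with $s>0$, then
$$(x-1)\Pr(t\ge x)=c(1+s)-(1+s)e^{-s}\ge c-1+cs=\gamma_c(x).$$
Hence (\ref{D}) follows by taking expectations in (\ref{C}).
\end{proof}

We can now prove the lower bound in (\ref{bounds}).

\begin{theorem}\label{lower}
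Let $p=2a+b\ge2$ and $n\ge1$. Then
$$f_{a,b}(n)\ge n\log_pn-\frac{10\,n}{\log_2p}.$$
\end{theorem}

\begin{proof}
Add one third of (\ref{C}) with $t=1$ to two thirds of (\ref{D}) with $c=9$, and
multiply by $\log_2p$. Since $\gamma_9\ge0$ and $\log_2p\ge1$, we obtain
$$(n\log_pn-m)\log_2p\le\sum_{u\in V}\psi(x(u)),$$
where
$$\psi(x)=C+\frac43\log_2x+\frac8{3\ln2}\ln^+\frac x9-\frac23\gamma_9(x)$$
and
$$C=1+\frac23\left(2\log_29+\frac4{\ln2}\right)<9.08 .$$
It suffices to verify $\psi(x)<10$ for all $x\ge1$. We distinguish two cases.

\emph{Case 1.} $x\le9$. The function $\frac43\log_2x-\frac23(x-1)$ attains its
maximum at $x=2/\ln2$, and this maximum is less than $0.79$. Hence $\psi(x)<9.87$.

\emph{Case 2.} $x=9e^s$ with $s>0$. Since $4/\ln2<6$ and $\log_29<4$, we have
$$\psi(x)=C+\frac43\log_29-\frac{16}3+\left(\frac4{\ln2}-6\right)s<C .$$
In both cases $\psi(x)<10$.
\end{proof}

For large $p$ we get a better estimate by using the integrality of $d_t(u)$ and the
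components of $G[L_t]$.

\begin{theorem}\label{large}
Let $p=2a+b\ge1000$ and $n\ge1$. Then
$$f_{a,b}(n)\ge T_p(n)-\frac{8n}{p^{1/3}} .$$
\end{theorem}

\begin{proof}
Suppose $m=f_{a,b}(n)$ and let $j$ be as in (\ref{T}). Put $c=p^{1/3}\ge10$, and for
$u\in V$ denote
$$s(u)=\ln^+\frac{x(u)}c,\qquad \sigma(u)=j-d_c(u),\qquad
Y(u)=p^{\sigma(u)-2}e^{-4s(u)} .$$
Applying Lemma \ref{kraft}(ii) with $t=c$, we have
\begin{equation}\label{Y}
\sum_{u\in V}Y(u)\le2c^2p^{j-2}=\frac{2p^{j-1}}c\le\frac{2n}c .
\end{equation}

\medskip
\noindent\textbf{Claim 1.} \emph{$\sum_{u\notin L_c}(1+s(u))\le3n/c$.}
\medskip

By (\ref{Tup}) we have $m\le T_p(n)<n\log_pn+n$. Since $\ln p=3\ln c>6.9$, it
follows from (\ref{D}) that
$$\sum_{u\notin L_c}\left[c-1+\left(c-\frac4{\ln p}\right)s(u)\right]
\le n\left(1+\frac23+\frac{4+\ln2}{\ln p}\right)<2.4\,n .$$
The term of $u$ on the left side is at least $(c-1)(1+s(u))\ge0.9\,c\,(1+s(u))$.
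This gives Claim 1.

\medskip
\noindent\textbf{Claim 2.} \emph{Let $U=\{u\in L_c:\sigma(u)\ge1\}$. Then
$|U|-e(L_c)\le p^{j-1}$.}
\medskip

Let $R$ consist of one vertex of $U$ from each component of $G[L_c]$ that meets $U$.
A component containing $r$ vertices of $U$ has at least $r-1$ edges, so
$|U|-e(L_c)\le|R|$. On the other hand, $d_c(u)\le j-1$ for all $u\in R$, and Lemma
\ref{kraft}(i) gives $|R|\le p^{j-1}$. This gives Claim 2.

\medskip
Now we bound $\sigma(u)$. If $u\in L_c\setminus U$, then $\sigma(u)\le0$. If
$u\in U$, then $\sigma(u)$ is a positive integer and $s(u)=0$, so
$\sigma(u)\le1+p^{\sigma(u)-2}=1+Y(u)$. If $u\notin L_c$, then
$$\sigma(u)=2+\frac{4s(u)}{\ln p}+\log_pY(u)\le2(1+s(u))+Y(u).$$
Combining these estimates with (\ref{count}), (\ref{Y}) and the two claims, we get
\begin{align*}
jn-m&=\sum_{u\in V}\sigma(u)-e(L_c)\\
&\le|U|-e(L_c)+\sum_{u\in V}Y(u)+2\sum_{u\notin L_c}(1+s(u))\le p^{j-1}+\frac{8n}c .
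\end{align*}
Therefore, $m\ge T_p(n)-8n/c$ by (\ref{Tup}).
\end{proof}

\section{Proof of Theorem \ref{main}}

The construction in Section 2 and Theorem \ref{lower} give (\ref{bounds}). To prove
(\ref{asym}) we will rescale $f_{a,b}$ and show that the rescaled functions
converge. First we record the recursive step of the construction; for recursive
constructions of this kind in the oriented case, see \cite{FHPZ,DDPS}. We set
$f_{a,b}(0)=0$.

\begin{lemma}\label{rec}
Let $n_1,n_2,\ldots,n_p$ be nonnegative integers. Then
$$f_{a,b}(1+n_1+\cdots+n_p)\le\sum_{i=1}^p\bigl(n_i+f_{a,b}(n_i)\bigr).$$
\end{lemma}

\begin{proof}
Take disjoint $(a,b)$-cliques $H_1,\ldots,H_p$, where $H_i$ has order $n_i$ and size
$f_{a,b}(n_i)$. Add a vertex $w$ adjacent to all other vertices, with $\tau_w(u)=i$
for $u$ in $H_i$. Then $w$ separates any two vertices from different $H_i$, so the
resulting graph is an $(a,b)$-clique.
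\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\alpha=1/(p-1)$ and $\Lambda_0=\{\alpha,\alpha+1,\alpha+2,\ldots\}$, and define
$$F(y)=f_{a,b}(y-\alpha)-p\alpha^2\qquad\text{for }y\in\Lambda_0 .$$
Since $p\alpha=\alpha+1$, a sum of $p$ elements of $\Lambda_0$ lies in $\Lambda_0$,
and Lemma \ref{rec} takes the form
\begin{equation}\label{F}
F(y_1+\cdots+y_p)\le\sum_{i=1}^p\bigl(y_i+F(y_i)\bigr)\qquad
\text{for }y_1,\ldots,y_p\in\Lambda_0 .
\end{equation}
By Theorem \ref{lower}, there is a constant $K$ depending only on $p$ such that
$F(y)\ge y\log_py-Ky$ for all $y\in\Lambda_0$.

For an integer $k\ge0$, let $\Lambda_k=p^{-k}\Lambda_0$ and
$$g_k(x)=p^{-k}F(p^kx)-kx\qquad\text{for }x\in\Lambda_k .$$
Then $\Lambda_k\subseteq\Lambda_{k+1}$ and
\begin{equation}\label{glow}
g_k(x)\ge x\log_px-Kx .
\end{equation}
By (\ref{F}) and induction on $l$, the mean $\bar x$ of any $p^l$ points
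$x_1,\ldots,x_{p^l}\in\Lambda_k$ lies in $\Lambda_{k+l}$ and satisfies
\begin{equation}\label{mean}
g_{k+l}(\bar x)\le p^{-l}\sum_{i=1}^{p^l}g_k(x_i).
\end{equation}
In particular, $g_{k+1}\le g_k$ on $\Lambda_k$.

Let $h_k$ be the greatest convex function on $[\alpha p^{-k},\infty)$ that is at
most $g_k$ on $\Lambda_k$. By (\ref{glow}), $g_k(x)/x\to\infty$ as $x\to\infty$.
Hence there is an unbounded increasing sequence of points of $\Lambda_k$, starting
with $\alpha p^{-k}$, such that $h_k=g_k$ at these points and $h_k$ is linear
between consecutive ones. We call them the \emph{corners} of $h_k$.

We have $h_{k+1}\le h_k$ on the domain of $h_k$. Since the right side of
(\ref{glow}) is convex, we also have $h_k(x)\ge x\log_px-Kx$. Therefore,
$$g(x)=\lim_{k\to\infty}h_k(x)$$
exists and is finite for all $x>0$. The function $g$ is convex on $(0,\infty)$, and
hence continuous. From the identity $g_k(px)=p\,g_{k+1}(x)+px$ on $\Lambda_{k+1}$ we
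get $h_k(px)=p\,h_{k+1}(x)+px$, and so
\begin{equation}\label{self}
g(px)=p\,g(x)+px\qquad\text{for all }x>0 .
\end{equation}

We claim
\begin{equation}\label{unif}
\lim_{k\to\infty}\ \max_{x\in\Lambda_k\cap[1,p]}|g_k(x)-g(x)|=0 .
\end{equation}
Clearly $g_k\ge h_k\ge g$ on $\Lambda_k$. Given $\varepsilon>0$, by Dini's theorem
we can fix $k$ such that $h_k\le g+\varepsilon$ on $[1,p]$. Let
$x\in\Lambda_{k+l}\cap[1,p]$, and let $z<z'$ be consecutive corners of $h_k$ with
$z\le x\le z'$. Since $x,z\in\Lambda_{k+l}$, the number $p^l(x-z)$ is an integer
multiple of $p^{-k}$, and so is $z'-z$. Hence we can write
$$p^l(x-z)=q(z'-z)+\rho,$$
where $q$ is an integer, $0\le q\le p^l-1$, $0\le\rho\le z'-z$ and
$z+\rho\in\Lambda_k$. Then $x$ is the mean of $q$ copies of $z'$, one copy of
$z+\rho$, and $p^l-q-1$ copies of $z$. Since $h_k$ is linear on $[z,z']$ and agrees
with $g_k$ at $z$ and $z'$, by (\ref{mean}) we have
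$$g_{k+l}(x)\le h_k(x)+p^{-l}\bigl(g_k(z+\rho)-h_k(z+\rho)\bigr).$$
Here $z+\rho$ belongs to a finite set that does not depend on $x$ or $l$. It follows
that $g_{k+l}\le g+2\varepsilon$ on $\Lambda_{k+l}\cap[1,p]$ for all sufficiently
large $l$. Thus we get (\ref{unif}).

Now define $P$ by
$$g(x)=x\log_px-xP(\log_px)\qquad\text{for }x>0 .$$
Then $P$ is continuous, and it has period $1$ by (\ref{self}). Given $n\ge1$, write
$y=n+\alpha=p^kx$ with $k$ an integer and $1\le x<p$. By (\ref{unif}) and
(\ref{self}),
$$F(y)=ky+p^kg_k(x)=ky+p^kg(x)+o(y)=g(y)+o(y).$$
Since $P$ is bounded and uniformly continuous, $g(y)=g(n)+o(n)$. This proves
(\ref{asym}). Moreover, the fractional parts of $\log_pn$ accumulate at every point
of $[0,1]$, so (\ref{bounds}) and (\ref{asym}) imply $P\le10/\log_2p$.

Finally, suppose $(a,b)=(1,0)$. Then $p=2$, $\alpha=1$ and $F(y)=f(y-1)-2$. The
directed cycle of length five has weak diameter two. Hence $g(6)\le F(6)\le3$ and
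\begin{equation}\label{five}
\max P\ge P(\log_26)\ge\log_26-\frac12>2.084 .
\end{equation}
Choose $x_0>0$ with $P(\log_2x_0)=\max P$. For $1\le z\le2$, the convexity of $g$
and (\ref{self}) give
$$g(zx_0)\le(2-z)g(x_0)+(z-1)g(2x_0)=z\,g(x_0)+2(z-1)x_0 ,$$
that is,
$$P(\log_2(zx_0))\ge\max P-\left(2-\frac2z-\log_2z\right).$$
The expression in parentheses is largest at $z=2\ln2$, where it equals
$0.0860\ldots$. As $z$ ranges over $[1,2]$, $\log_2(zx_0)$ ranges over a full
period. Therefore, $\max P-\min P<0.087$, and (\ref{five}) yields $\min P>1.99$.
This completes the proof. \hfill$\Box$

\section{Further discussion}

Theorem \ref{main} determines the order of the second term of $f(n)$ and the form of
its coefficient, but it does not identify the function $P$. In particular, it does
not give the exact value of $f(n)$ or decide the conjecture in \cite{DDPS}.

When $p$ is large, Theorem \ref{large} describes $P$ quite precisely. Fix
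$0<\theta<1$ and $p\ge1000$ with $p^\theta\ge2$, and let
$n=\lceil p^{j-1+\theta}\rceil$. Then $N_{j-1}\le n\le N_j$, and the sum in
(\ref{T}) is at most $2p^{j-1}\le2np^{-\theta}$. Letting $j\to\infty$, we get
\begin{equation}\label{saw}
\theta-1\le P(\theta)\le\theta-1+2p^{-\theta}+8p^{-1/3}.
\end{equation}
Thus $P(\theta)\to\theta-1$ as $p\to\infty$. On the other hand,
$f_{a,b}(N_j)\le jN_j\le N_j\log_pN_j$ shows that $\max P\ge0$ for every $p$. Since
(\ref{saw}) gives $P(1/2)<0$ for $p\ge5000$, the periodic function in (\ref{asym})
cannot in general be replaced by a constant. We do not know whether it is constant
for oriented graphs.

When $p=2$, the construction in Section 2 need not be extremal, since
$f(5)\le5<6=T_2(5)$. For $p\ge3$ we know of no $(a,b)$-clique of order $n$ with
fewer than $T_p(n)$ edges. It remains open whether $f_{a,b}(n)=T_p(n)$ whenever
$2a+b\ge3$.

\end{document}
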